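# Elimination of Skolem Functions in Predicate Logic without Equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skolem functions are eliminated, with a single exponential increase in size, from derivations with unrestricted cuts in classical predicate logic without equality. For this logic, that answers in the negative Pudlák's question whether a Skolem function can give a superexponential speed-up. The bound covers any number of Skolem functions, and in particular the Skolemization of an arbitrary sentence. It becomes polynomial for terms of bounded depth and arity, and a doubly exponential bound is obtained for intuitionistic logic. The proof interprets derivations in finite graphs that record which terms are tied together at which argument places.

## 0 Introduction

Our aim is to bound the cost of eliminating Skolem functions from first-order derivations with cuts. If $\forall x\exists y\,\varphi(x,y)$ is derivable, then a new function symbol $f$ with the axiom $\forall x\,\varphi(x,f(x))$ yields no new theorems in the old language. It may however yield shorter derivations, and Pudlák asked whether the speed-up can be superexponential ([CK93], Problem 22). We show that in predicate logic without equality it cannot: a derivation of size $s$ can be freed of Skolem functions within size $2^{O(s^2\log s)}$. The symbol $f$ may occur anywhere in the cut formulae, and the language may have other function symbols.

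The usual way to eliminate $f$ begins with cut elimination, whose cost is not elementary (see [S79] and [O82]). As far as we know, no elementary bound has been available for the general case. Avigad [A03] obtained a polynomial bound for theories that can code finite functions. Baaz, Hetzl and Weller [BHW12] obtained exponential upper and lower bounds for turning cut-free derivations of a Skolemized formula into cut-free derivations of the original one. Komara [K19] obtained a linear bound, in a calculus with Henkin constants, under a restriction that keeps the Skolem function out of the cuts. He records the general problem as open, both with and without equality. For intuitionistic logic, Dowek and Werner [DW23] give an elimination algorithm that relies on cut elimination.

Graphs also appear in the coherence theorem of Došen and Petrić [DP09]. It says that a proof in multiplicative linear predicate logic is determined by a graph tying together occurrences of predicate letters, to which the individual variables add nothing. Our ties resemble those in its proof, though we do not need the theorem itself. In that proof occurrences of variables are traced through a derivation place by place: a tie joins occurrences in the same argument place ([DP09], Section 1.10). In presenting our translation we follow its treatment of quantifiers as adjoints to the inclusion of the objects in which $x$ is not free, with substitution dealt with separately ([DP09], Sections 1.2 and 1.4, a variant of [L69]).

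We work here with terms with function symbols. A derivation without equality never has to know whether two terms denote the same individual. It is enough to know, for each place, whether they are interchangeable at that place. Only the places met in the derivation matter, and only exponentially many terms can be built within them. So the Skolem functions can be replaced by a finite graph, over which first-order logic can quantify without any coding of finite functions.

Replacing terms by variables subject to congruence conditions goes back to Ackermann [A54]. Finite approximations to Skolem functions are the forcing conditions of [A03], and their amalgamation is familiar from generic Skolem expansions in model theory (see [W75]). What is new here is the indexing of ties by places, which keeps the approximations small.

Equality axioms for the Skolem symbols are left out, and we claim nothing about derivations that use them. An equality predicate with its axioms for the other symbols is allowed, since these axioms can be made part of the sentence derived.

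In the first part of the paper we introduce the graphs and show how they can be extended. In the second part we translate derivations and prove the bound for classical logic. In the third part we adapt the last step to intuitionistic logic.

## 1 Graphs of terms

### 1.1 The calculi IL and CL

Formulae are built from atomic formulae and $\bot$ with $\wedge$, $\vee$, $\to$, $\forall$ and $\exists$, while $\neg$, $\top$ and $\leftrightarrow$ are abbreviations. Constants are function symbols of arity $0$. The result $A^x_t$ of substituting the term $t$ for $x$ in $A$ is defined only when $t$ is free for $x$ in $A$.

The calculus **IL** has modus ponens, finitely many axiom schemes for intuitionistic propositional logic, the axioms

$$(\forall\iota)\quad \forall xA\to A^x_t,\qquad\qquad (\exists\iota)\quad A^x_t\to\exists xA,$$

and, for $x$ not free in $B$, the rules

$$(\forall\gamma)\quad \frac{B\to A}{B\to\forall xA}\qquad\qquad(\exists\gamma)\quad\frac{A\to B}{\exists xA\to B}.$$

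The calculus **CL** has in addition the scheme $A\vee\neg A$. A derivation is a sequence of formulae, its *lines*, and its *size* is the number of symbols in it. A variable counts as one symbol; writing indices in binary would not affect our bounds.

Up to a polynomial, size is the same as in the sequent calculus with cut (see [P98]). We describe derivations informally, in the style of natural deduction. We use freely the deduction theorem, change of bound variables, and rearrangement of conjunctions and of blocks of like quantifiers. All of these have polynomial cost.

We need also auxiliary calculi $\mathbf{IL}^b$ and $\mathbf{CL}^b$. They have a second sort of variables, called *bit variables*, with two constants $0$ and $1$ and a predicate letter $\mathrm{on}$. They have the quantifier axioms and rules for this sort too, and the axioms

$$\mathrm{on}(1),\qquad\neg\,\mathrm{on}(0),\qquad \mathrm{on}(e)\vee\neg\,\mathrm{on}(e).$$

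Let $D$ be built with connectives from formulae of the form $\mathrm{on}(e')$, and let $e$ not occur in $D$. Then $D\vee\neg D$, and hence $\exists e(\mathrm{on}(e)\leftrightarrow D)$, has a derivation in $\mathbf{IL}^b$ of size polynomial in the size of $D$. When we *define* a bit by such a condition $D$, we are using this derivation.

### 1.2 Skolem axioms

Let $f_1,\ldots,f_m$, for $m\geq1$, be function symbols of arities $n_1\leq\ldots\leq n_m$, called the *Skolem symbols*. A symbol, term or formula is *old* when it contains none of them. Fix distinct variables $x_1,\ldots,x_{n_m},y_1,\ldots,y_m$. Write $\mathbf x_i$ for $x_1,\ldots,x_{n_i}$, and $\sigma_i$ for the term $f_i(\mathbf x_i)$.

For each $i$ let $\varphi_i(\mathbf x_i,y_1,\ldots,y_i)$ be an old formula with free variables among those displayed, in which none of the fixed variables is bound. We consider the sentences

$$(Sk_i)\quad\forall\mathbf x_i\,\varphi_i(\mathbf x_i,\sigma_1,\ldots,\sigma_i),$$

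$$(Ex_i)\quad\forall\mathbf x_i\forall y_1\ldots\forall y_{i-1}\exists y_i\,\varphi_i(\mathbf x_i,y_1,\ldots,y_i).$$

Pudlák's question concerns $m=1$, with $(Ex_1)$ derivable. The more general form is needed in Section 2.6.

Suppose we are given a derivation of an old sentence $\psi$ from the sentences $(Sk_i)$. Let $s$ be the sum of its size and the sizes of all the $(Sk_i)$ and $(Ex_i)$.

**Classical Elimination Theorem.** *If the given derivation is in* **CL**, *then $\psi$ has a derivation in* **CL** *from the sentences $(Ex_i)$, without Skolem symbols, of size $2^{O(s^2\log s)}$. The size is polynomial in $s$ in each of the following cases:*

(a) *the arities of function symbols and the depths of terms are bounded by a fixed number;*

(b) *there is only one function symbol of positive arity, and it is unary.*

**Intuitionistic Elimination Theorem.** *If the given derivation is in* **IL**, *then $\psi$ has a derivation in* **IL** *from the sentences $(Ex_i)$, without Skolem symbols, of size $2^{2^{O(s^2\log s)}}$.*

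Until the end of Section 2.4 we treat the two calculi together. We write **L** for the one in which the derivation is given.

### 1.3 Places

We first prepare the derivation. Let $z_0$ be a new variable. An axiom $\forall xA\to A^x_t$ follows, by $(\forall\gamma)$ and propositional logic, from the axioms
$$\forall xA\to A^x_{z_0}\qquad\text{and}\qquad\forall z_0A^x_{z_0}\to A^x_t,$$
and dually for $\exists$. If $x$ is not free in $A$, we may take $t$ to be $z_0$. So, at the cost of a constant factor in size, we may assume that in every instance of $(\forall\iota)$ and $(\exists\iota)$ the term $t$ does not contain $x$, and either is $z_0$ or occurs in the derivation. We assume also that every $(Sk_i)$ is a line.

Let $V$ consist of $z_0$, the fixed variables of Section 1.2 and all variables of the derivation. Let $\Sigma$ consist of the Skolem symbols and all function symbols of the derivation. From now on *term* means a term built from $V$ and $\Sigma$, except inside the formulae defined in Section 1.4.

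A *place* is a finite sequence of positive integers. Each occurrence of a subterm in a term has a place. The whole term has the empty place $\varepsilon$, and if an occurrence of $g(r_1,\ldots,r_n)$ has the place $p$, then its argument $r_i$ has the place $pi$.

Let $\mathcal P$ be the set of all places in $t$, where $t$ ranges over $\sigma_1,\ldots,\sigma_m$ and over all the terms occurring in the derivation, subterms included. Then $\mathcal P$ is closed under initial and final segments. Each of its members is determined by a pair of occurrences of symbols, so $|\mathcal P|=O(s^2)$.

A term $t$ *fits* $p$ when $pq\in\mathcal P$ for every place $q$ in $t$. The *companions* of $f_i(r_1,\ldots,r_{n_i})$ are the terms $f_j(r_1,\ldots,r_{n_j})$ for $j<i$, in that order. Other terms have no companions. The following facts are immediate:

- (F1) a term that fits $qp$ fits $p$;
- (F2) a variable fits every $p\in\mathcal P$, and $g(r_1,\ldots,r_n)$ fits $p\in\mathcal P$ iff $r_i$ fits $pi$ for every $i$;
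- (F3) the companions of a term that fits $p$ fit $p$.

Let $\mathcal T$ be the set of terms that fit $\varepsilon$, and for $Y\subseteq V$ let $\mathcal T_Y$ consist of the members of $\mathcal T$ whose variables are in $Y$. The set $\mathcal T$ contains $V$, the terms $\sigma_i$, and all terms of the derivation and of the formulae $\varphi_i$. A subset of $\mathcal T$ is *closed* when it contains the arguments and companions of its members. By (F1)–(F3), every $\mathcal T_Y$ is closed.

A member of $\mathcal T$ is determined by a partial function from $\mathcal P$ to $V\cup\Sigma$. Hence for $N=|\mathcal T|$ we have

$$N\leq(|V|+|\Sigma|+1)^{|\mathcal P|}=2^{O(s^2\log s)}.$$

In case (a) of the Classical Elimination Theorem $|\mathcal P|$ is bounded, and in case (b) we have $N=O(s^2)$. So in both cases $N$ is polynomial in $s$.

We write $\vdash D$ to say that $D$ has a derivation in $\mathbf L^b$ from the sentences $(Ex_i)$, without Skolem symbols, of size bounded by a fixed polynomial in $s$ and $N$. In each induction below there are polynomially many steps, and each step appends a piece of polynomial size to the lines already derived.

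### 1.4 Indiscernibility

We will treat the old function symbols as Skolem symbols too. Since we have no equality, we need a substitute for the formula $y=g(z_1,\ldots,z_n)$.

Let $\omega$ be an occurrence of a term in an atomic subformula of $\psi$ or of some $\varphi_i$. Let $K_\omega(z,\mathbf v)$ be obtained from this atomic formula by putting $z$ for $\omega$, and distinct new variables $\mathbf v$ for the maximal occurrences of terms disjoint from $\omega$. Let $z\simeq z'$ be the conjunction, over all such $\omega$, of

$$\forall\mathbf v\,(K_\omega(z,\mathbf v)\leftrightarrow K_\omega(z',\mathbf v)).$$

For old $g\in\Sigma$, let $\Phi_g(z_1,\ldots,z_n,y)$ be $y\simeq g(z_1,\ldots,z_n)$. Let $\Phi_{f_i}(\mathbf x_i,y_1,\ldots,y_i)$ be $\varphi_i$. Every $\Phi_g$ is *total*: whatever its other arguments are, there is a value of the last argument that satisfies it. For old $g$ this value is $g(z_1,\ldots,z_n)$, and for $f_i$ it is given by $(Ex_i)$.

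The *basic formulae* are the formulae $\Phi_g$, and the formulae $R(z_1,\ldots,z_n)$ for the predicate letters $R$ of the derivation. Let $z\approx z'$ be the conjunction, over all basic formulae $B$ and all their displayed arguments, of

$$\forall\mathbf v\,(B(\ldots,z,\ldots)\leftrightarrow B(\ldots,z',\ldots)),$$

where $\mathbf v$ fills the other arguments.

All these formulae are old and have size polynomial in $s$. Their bound variables are changed whenever a clash threatens. There are derivations of polynomial size showing that $\approx$ is an equivalence relation, and that any argument of a basic formula may be replaced by an argument related to it by $\approx$.

### 1.5 Graphs

The *graph variables* of a closed set $S$ are the following:

- for every $t\in S$, an individual variable $[t]$, the *label* of $t$, which is $t$ itself when $t$ is a variable, and a new variable otherwise;
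- for every $p\in\mathcal P$ and all $r,t\in S$ that fit $p$, a bit variable.

We write $r\sim_pt$ for the formula saying that this bit is on, and read it "$r$ is tied to $t$ at $p$". A graph variable *involves* $x$ when $x$ occurs in one of the terms that index it.

Let $Coh(S)$ be the conjunction of all instances of the following schemes whose labels and bits are graph variables of $S$:

| | |
|---|---|
| (eq) | $r\sim_pr,\qquad r\sim_pt\to t\sim_pr,\qquad (r\sim_pt\wedge t\sim_pu)\to r\sim_pu$ |
| (down) | $r\sim_{qp}t\to r\sim_pt$ |
| (cong) | $(r_1\sim_{p1}t_1\wedge\ldots\wedge r_n\sim_{pn}t_n)\to g(r_1,\ldots,r_n)\sim_pg(t_1,\ldots,t_n)$ |
| (lab) | $r\sim_\varepsilon t\to[r]\approx[t]$ |
| (val) | $\Phi_g([r_1],\ldots,[r_n],[c_1],\ldots,[c_k],[g(r_1,\ldots,r_n)])$ |

In (val), $c_1,\ldots,c_k$ are the companions of $g(r_1,\ldots,r_n)$. A *graph* on $S$ is a choice of values for the graph variables that satisfies $Coh(S)$.

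The formula $Coh(S)$ contains no Skolem symbols, and its size is polynomial in $s$ and $N$. If $S\subseteq S'$, then its conjuncts are among those of $Coh(S')$. We write $C_Y$ for $Coh(\mathcal T_Y)$, $C$ for $C_V$, and $C^{-x}$ for $C_{V-\{x\}}$.

To see why ties are needed, consider
$$\forall z\exists w\,(R(f(z,w))\wedge\neg R(f(y,w))).$$
This formula is refuted by putting $y$ for $z$. So a quantifier over $z$ must be able to promise that $z$ will behave like $y$ in terms built later. The tie $z\sim_1y$ makes this promise for the place where it is needed.

### 1.6 Extension of graphs

**Completion Lemma.** *Let $S$ be closed, with $Y\subseteq S\subseteq\mathcal T_Y$. Let $\mathbf v$ list the graph variables of $\mathcal T_Y$ that are not graph variables of $S$. Then $\vdash Coh(S)\to\exists\mathbf v\,C_Y$.*

*Proof.* We add the missing terms one at a time, in order of size. Among terms of the same size, those beginning with $f_j$ precede those beginning with $f_i$ when $j<i$. The set obtained is closed at every stage, and there are at most $N$ stages. So it suffices to extend a graph on a closed set $S$ to one more term $u=g(r_1,\ldots,r_n)$, whose arguments and companions are in $S$. Since $S$ is closed, $u$ is neither an argument nor a companion of a member of $S$.

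Suppose $u$ fits $p$. A *$p$-twin* of $u$ is a term $g(t_1,\ldots,t_n)\in S$ that fits $p$ and satisfies $r_i\sim_{pi}t_i$ for every $i$. Any two $p$-twins are tied at $p$, by (eq) and (cong). If $u$ fits $qp$, then a $qp$-twin is a $p$-twin, by (F1) and (down).

We define $u\sim_pu$ to hold. For $w\in S$ that fits $p$, we define $u\sim_pw$ and $w\sim_pu$ to hold iff $w$ is tied at $p$ to some $p$-twin of $u$. Thus $u$ joins the class of its $p$-twins if there are any, and otherwise forms a class of its own. This gives (eq). The remark about $qp$-twins gives (down). The new instances of (cong) have $u$ on one side of the conclusion, and say that $u$ is tied to itself and to its twins. So they hold too.

It remains to choose $[u]$. Suppose $u$ has an $\varepsilon$-twin $w$, and take $[w]$ for $[u]$. Then (lab) holds, since every term of $S$ tied to $u$ at $\varepsilon$ is tied to $w$ at $\varepsilon$. Corresponding arguments of $u$ and $w$ are tied at $\varepsilon$ by (down), and corresponding companions are tied at $\varepsilon$ by (cong). Their labels are therefore related by $\approx$, and (val) for $w$ yields (val) for $u$.

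If $u$ has no $\varepsilon$-twin, we choose $[u]$ by the totality of $\Phi_g$. Then (val) holds, and (lab) asks only for $[u]\approx[u]$.

All the case distinctions made concern bits, and so are available in $\mathbf{IL}^b$. Each of the polynomially many new conjuncts is verified by running through at most $N^2$ choices of twins. ⊣

**Amalgamation Lemma.** *Let $Y_1\cup Y_2=V$. Let $\mathbf v$ list the graph variables of $\mathcal T$ that are graph variables neither of $\mathcal T_{Y_1}$ nor of $\mathcal T_{Y_2}$. Then $\vdash(C_{Y_1}\wedge C_{Y_2})\to\exists\mathbf v\,C$.*

*Proof.* Put $S_1=\mathcal T_{Y_1}$, $S_2=\mathcal T_{Y_2}$ and $S_0=S_1\cap S_2=\mathcal T_{Y_1\cap Y_2}$. The set $S_1\cup S_2$ is closed and contains $V$. By the Completion Lemma, it suffices to extend the two given graphs to a graph on $S_1\cup S_2$.

Only bits are missing. For $r\in S_1-S_0$ and $t\in S_2-S_0$ that fit $p$, we define both $r\sim_pt$ and $t\sim_pr$ by the condition

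$$(*)\qquad r\sim_pu\ \text{ and }\ u\sim_pt\ \text{ for some }u\in S_0\text{ that fits }p.$$

Then $r\sim_pt$ is equivalent to $(*)$ for all $r\in S_1$ and $t\in S_2$ that fit $p$. Indeed, if one of $r$ and $t$ is in $S_0$, it can serve as $u$, and the converse is transitivity within $S_1$ or $S_2$.

Reflexivity and symmetry are clear. For transitivity, suppose $r\sim_pt$ and $t\sim_pw$, with the three terms not all in the same $S_i$. Up to symmetry there are two cases.

- If $r,t\in S_1$ and $w\in S_2$, then a witness of $(*)$ for $t$ and $w$ is also a witness for $r$ and $w$.
- If $r,w\in S_1$ and $t\in S_2$, we have $r\sim_pu\sim_pt\sim_pu'\sim_pw$ with $u,u'\in S_0$. Transitivity in $S_2$ gives $u\sim_pu'$, and transitivity in $S_1$ then gives $r\sim_pw$.

For (down), a witness of $(*)$ at $qp$ is a witness at $p$, by (F1) and (down) in $S_1$ and $S_2$. For (lab), we use $(*)$ and the transitivity of $\approx$. There are no new instances of (val).

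For (cong), let $g(r_1,\ldots,r_n)\in S_1$ and $g(t_1,\ldots,t_n)\in S_2$ fit $p$, and suppose $r_i\sim_{pi}t_i$ for every $i$. Choose witnesses $u_i\in S_0$, where $u_i$ fits $pi$. By (F2) the term $g(u_1,\ldots,u_n)$ fits $p$, and so by (F1) it belongs to $S_0$. By (cong) in $S_1$ and in $S_2$, it is a witness of $(*)$ for our two terms.

Different choices of $u_1,\ldots,u_n$ give different members of $\mathcal T$, so this last argument has at most $N$ cases. The other arguments have at most $N^2$ cases. ⊣

For $x\in V$ and $t\in\mathcal T$, let $Tie(x,t)$ be the conjunction of the formulae $x\sim_pt$ for all the places $p$ that $t$ fits.

**Lifting Lemma.** *Let $Y\subseteq V$. Let $\mathbf v$ list the graph variables of $\mathcal T$ that are not graph variables of $\mathcal T_Y$, and let $\mathbf v'$ be $\mathbf v$ without the members of $V-Y$. Then*

(i) $\vdash C_Y\to\exists\mathbf v'\,C$;

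(ii) *if a term $t_x\in\mathcal T_Y$ is given for every $x\in V-Y$, then*
$$\vdash C_Y\to\exists\mathbf v\,\Big(C\wedge\bigwedge_{x\in V-Y}Tie(x,t_x)\Big).$$

*Proof.* We add the variables $x\in V-Y$ to $\mathcal T_Y$ one at a time, and then apply the Completion Lemma. Adding $x$ creates no instances of (cong) or (val).

For (i), we tie $x$ only to itself, at every place. Then (eq), (down) and (lab) hold whatever the value of $x$ is.

For (ii), we take $[t_x]$ as the value of $x$. At a place that $t_x$ fits, we put $x$ in the class of $t_x$. At any other place, we tie $x$ only to itself. Then (eq) and (lab) are clear, and (down) follows from (F1) and (down) for $t_x$. ⊣

The Completion Lemma with $S=Y=\emptyset$, followed by (i), shows that $\vdash\exists\mathbf v\,C$, where $\mathbf v$ lists all the graph variables.

## 2 Elimination in classical logic

### 2.1 Quantifiers and adjunction

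A formula is *admissible* when its variables are in $V$, its terms are in $\mathcal T$, and its predicate letters occur in the derivation. The admissible formulae we meet all have size $O(s)$.

We translate an admissible formula $A$ into a formula $A^*$ without Skolem symbols. The translation commutes with $\bot$, $\wedge$, $\vee$ and $\to$, and

$$R(t_1,\ldots,t_n)^*=R([t_1],\ldots,[t_n]),$$

$$(\forall xA)^*=\forall\mathbf u\,(C_Y\to A^*),\qquad\qquad(\exists xA)^*=\exists\mathbf u\,(C_Y\wedge A^*).$$

Here $Y$ consists of $x$ and the free variables of $A$, and $\mathbf u$ lists the graph variables of $\mathcal T_Y$ that involve $x$.

The size of $A^*$ is polynomial in $s$ and $N$. By induction, the free variables of $A^*$ are graph variables of $\mathcal T_Z$, where $Z$ is the set of free variables of $A$. In particular, if $x$ is not free in $A$, then no free variable of $A^*$ involves $x$.

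Let $\forall^x$ and $\exists^x$ be the blocks of quantifiers that bind all the graph variables of $\mathcal T$ involving $x$. The next lemma says that the translated quantifiers are, relative to $C$, the right and left adjoints to the inclusion of the formulae that do not depend on these variables.

**Adjunction Lemma.** *For admissible $A$ and $x\in V$,*

$$\vdash C^{-x}\to\big((\forall xA)^*\leftrightarrow\forall^x(C\to A^*)\big),$$

$$\vdash C^{-x}\to\big((\exists xA)^*\leftrightarrow\exists^x(C\wedge A^*)\big).$$

*Proof.* Let $Y$ and $\mathbf u$ be as in the definition of the translation, and let $\mathbf v$ list the remaining graph variables that involve $x$. The Amalgamation Lemma for $V-\{x\}$ and $Y$, together with $\vdash C\to C_Y$, gives

$$\vdash C^{-x}\to(C_Y\leftrightarrow\exists\mathbf v\,C).$$

The variables $\mathbf u$ are not free in $C^{-x}$. So under the assumption $C^{-x}$ we may replace $C_Y$ by $\exists\mathbf v\,C$ in $(\forall xA)^*$ and $(\exists xA)^*$. The variables $\mathbf v$ are not free in $A^*$. Hence $(\exists\mathbf v\,C)\to A^*$ is equivalent to $\forall\mathbf v(C\to A^*)$, and $(\exists\mathbf v\,C)\wedge A^*$ is equivalent to $\exists\mathbf v(C\wedge A^*)$. ⊣

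### 2.2 Substitution

**Substitution Lemma.** *Let $x\in V$, let $t\in\mathcal T$ not contain $x$, and let $A$ and $A^x_t$ be admissible. Then*

$$\vdash(C\wedge Tie(x,t))\to(A^*\leftrightarrow(A^x_t)^*).$$

*Proof.* Assume $C$ and $Tie(x,t)$. If a term $w^x_t$ fits $p$, then so does $w$, whose places are among those of $w^x_t$. We show by induction on $w$ that then
$$w\sim_pw^x_t.$$
If $w$ is $x$, this is a conjunct of $Tie(x,t)$. If $w$ is another variable, it is reflexivity. If $w$ is $g(w_1,\ldots,w_n)$, then $(w_i)^x_t$ fits $pi$ by (F2), and we use the induction hypothesis and (cong).

Taking $p=\varepsilon$ and using (lab), we obtain $[w]\approx[w^x_t]$ for every term $w$ of an atomic formula $A$. This proves the lemma for atomic $A$.

We continue by induction on $A$. The cases of the connectives are immediate, and so is the case where $x$ is not free in $A$. Let $A$ be $\forall zB$, with $x$ free in $A$. Then $z$ is not $x$ and does not occur in $t$, so no variable of $Tie(x,t)$ involves $z$. From the induction hypothesis we get

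$$\vdash Tie(x,t)\to\big(\forall^z(C\to B^*)\leftrightarrow\forall^z(C\to(B^x_t)^*)\big).$$

Since $C$ implies $C^{-z}$, the Adjunction Lemma applied to $B$ and to $B^x_t$ finishes this case. For $\exists zB$ we argue in the same way with $\exists^z$. ⊣

### 2.3 Old formulae

Recall that a variable of $V$ is its own label.

**Transparency Lemma.** *If $A$ is a subformula of $\psi$ or of some $\varphi_i$, then $\vdash C\to(A^*\leftrightarrow A)$.*

*Proof.* Assume $C$. Let $\omega$ be an occurrence of a term $w$ of the kind considered in Section 1.4. We show by induction on $w$ that

$$\forall\mathbf v\,(K_\omega([w],\mathbf v)\leftrightarrow K_\omega(w,\mathbf v)).$$

This is trivial when $w$ is a variable. Let $w$ be $g(w_1,\ldots,w_n)$. The symbol $g$ is old, so (val) gives $[w]\simeq g([w_1],\ldots,[w_n])$. Hence $K_\omega([w],\mathbf v)$ is equivalent to $K_\omega(g([w_1],\ldots,[w_n]),\mathbf v)$.

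Let $\omega_i$ be the occurrence of $w_i$ as the $i$-th argument of $\omega$. A formula $K_\omega(g(\ldots,z,\ldots),\mathbf v)$ with $z$ as the $i$-th argument of $g$ is an instance of $K_{\omega_i}$. So the induction hypothesis lets us replace $[w_1],\ldots,[w_n]$ by $w_1,\ldots,w_n$, one after the other. This proves the claim. The same replacement in the arguments of a predicate letter proves the lemma for atomic $A$.

We continue by induction on $A$, where only the quantifiers need attention. Assume $C^{-x}$. By the induction hypothesis and the Adjunction Lemma, $(\forall xB)^*$ is equivalent to $\forall^x(C\to B)$, and $(\exists xB)^*$ is equivalent to $\exists^x(C\wedge B)$. Of the variables bound by these blocks, only $x$ can be free in $B$. By part (i) of the Lifting Lemma, for every value of $x$ the others can be chosen so that $C$ holds. So these two formulae are equivalent to $\forall xB$ and $\exists xB$ respectively. ⊣

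### 2.4 Translation of derivations

**Translation Lemma.** *For every line $A$ of the given derivation, $\vdash C\to A^*$.*

*Proof.* We proceed by induction along the derivation. The translation of a propositional axiom is an instance of the same scheme, and modus ponens is preserved.

*The rules $(\forall\gamma)$ and $(\exists\gamma)$.* Suppose $\vdash C\to(B^*\to A^*)$, with $x$ not free in $B$. No free variable of $B^*$ involves $x$, so
$$\vdash B^*\to\forall^x(C\to A^*).$$
The Adjunction Lemma gives $\vdash C\to(B^*\to(\forall xA)^*)$. Dually, from $\vdash C\to(A^*\to B^*)$ we get $\vdash\exists^x(C\wedge A^*)\to B^*$, and then $\vdash C\to((\exists xA)^*\to B^*)$.

*The axioms $(\forall\iota)$ and $(\exists\iota)$.* By our preparation, $t\in\mathcal T_{V-\{x\}}$. Part (ii) of the Lifting Lemma and the Substitution Lemma give

$$\vdash C^{-x}\to\exists^x\big(C\wedge(A^*\leftrightarrow(A^x_t)^*)\big).$$

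No free variable of $(A^x_t)^*$ involves $x$. So under the assumption $C^{-x}$ we have

$$\forall^x(C\to A^*)\to(A^x_t)^*\qquad\text{and}\qquad(A^x_t)^*\to\exists^x(C\wedge A^*).$$

By the Adjunction Lemma, these are equivalent to the translations of the two axioms.

*The sentences $(Sk_i)$.* Let $B$ be $\varphi_i(\mathbf x_i,\sigma_1,\ldots,\sigma_i)$, and let $Y=V-\{y_1,\ldots,y_i\}$. Assume $C_Y$. By part (ii) of the Lifting Lemma, we may choose the remaining graph variables so that $C$ holds, together with $Tie(y_j,\sigma_j)$ for all $j\leq i$.

By $i$ applications of the Substitution Lemma, $B^*$ is equivalent to $\varphi_i^*$. By the Transparency Lemma, $\varphi_i^*$ is equivalent to $\varphi_i(\mathbf x_i,y_1,\ldots,y_i)$. The companions of $\sigma_i$ are $\sigma_1,\ldots,\sigma_{i-1}$, so (val) for $\sigma_i$ reads
$$\varphi_i(\mathbf x_i,[\sigma_1],\ldots,[\sigma_i]).$$
By (lab) we have $y_j\approx[\sigma_j]$, and $\varphi_i$ is a basic formula. Hence $B^*$ holds.

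None of the variables we chose is free in $B^*$. So $\vdash C_Y\to B^*$, and therefore $\vdash C\to B^*$. Finally, whenever $\vdash C\to D^*$, we have $\vdash\forall^x(C\to D^*)$, and so $\vdash C\to(\forall xD)^*$ by the Adjunction Lemma. In this way we prefix the quantifiers $\forall\mathbf x_i$. ⊣

For the last line, the Translation and Transparency Lemmata give $\vdash C\to\psi$. Since $\psi$ is a sentence and $\vdash\exists\mathbf v\,C$, we have proved the following.

**Bit Lemma.** *The sentence $\psi$ has a derivation in $\mathbf L^b$ from the sentences $(Ex_i)$, without Skolem symbols, of size polynomial in $s$ and $N$.*

### 2.5 Proof of the Classical Elimination Theorem

It remains to remove the bits, which we code by individuals in the usual way (cf. [A03]). Let $o$ and $o'$ be new individual variables. We distinguish two cases within **CL**.

Assume first $\neg\,o'\approx o$. In the derivation given by the Bit Lemma, replace the bit variables by new individual variables, $1$ by $o$, $0$ by $o'$, and $\mathrm{on}(e)$ by $e\approx o$. The quantifier axioms and rules for bits become ordinary ones. The three axioms about $\mathrm{on}$ become $o\approx o$, our assumption, and an instance of excluded middle. The variables $o$ and $o'$ are never quantified, so the deduction theorem applies. With $(\exists\gamma)$ we obtain

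$$\exists o'\,\neg\,o'\approx o\ \to\ \psi.$$

Assume next $\forall z\,z\approx o$. In the original derivation, replace by $o$ every maximal term that begins with a Skolem symbol. This operation commutes with substitution and makes no variable other than $o$ free. So it preserves the logical axioms and rules, and it leaves $\psi$ unchanged.

It turns $(Sk_i)$ into $\forall\mathbf x_i\,\varphi_i(\mathbf x_i,o,\ldots,o)$. This formula follows from our assumption, because $(Ex_i)$ yields a $y$ with $\varphi_i(\mathbf x_i,o,\ldots,o,y)$, and $y\approx o$. So we obtain

$$\forall z\,z\approx o\ \to\ \psi.$$

The two implications give $\psi$ in **CL**. The whole derivation has no Skolem symbols, and its size is polynomial in $s$ and $N$. The estimates for $N$ in Section 1.3 now give all the assertions of the theorem. ⊣

### 2.6 Skolemized sentences

Let $\psi$ be an old sentence in negation normal form, whose quantifiers bind distinct variables. Its *Skolemization* $\psi^S$, in the form appropriate to validity, is obtained by deleting every quantifier $\forall y$ and replacing $y$ by a term $f(\mathbf z)$. Here $f$ is a new symbol, and $\mathbf z$ lists, from the outermost inwards, the variables of the existential quantifiers in whose scope $\forall y$ lies.

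The following extends to derivations with cuts the exponential upper bound that [BHW12] gives in the cut-free setting.

**Deskolemization Theorem.** *If $\psi^S$ has a derivation in* **CL**, *then $\psi$ has a derivation in* **CL** *of size $2^{k^{O(1)}}$, where $k$ is the sum of the sizes of the given derivation and of $\psi$.*

*Proof.* Order the universal quantifiers of $\psi$ by the number of existential quantifiers above them, and from left to right when these numbers are equal. Let $f_i$ be the symbol introduced for the $i$-th one. The arities are then nondecreasing. If one universal quantifier is above another, then it comes earlier, and its list $\mathbf z$ is an initial segment of the list of the other.

Let the $i$-th quantifier begin the subformula $\forall yB$. Take for $\varphi_i$ the formula $B\to\forall yB$, with its free variables renamed as follows: the list $\mathbf z$ becomes $\mathbf x_i$, and the variable of the $j$-th universal quantifier becomes $y_j$. Then $(Ex_i)$ has a derivation in **CL** of polynomial size.

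For a subformula $A$ of $\psi$, let $A^S$ be the corresponding part of $\psi^S$. Let $A'$ be obtained from $A$ by substituting their Skolem terms for those free variables that are universally quantified in $\psi$. We derive $A^S\to A'$ from the sentences $(Sk_i)$ by induction on $A$.

For a literal the two formulae coincide. For $\wedge$, $\vee$ and $\exists$ we use monotonicity. For $A=\forall yB$ we have $A^S=B^S$, and $B'\to A'$ is an instance of the matrix of $(Sk_i)$.

So $\psi^S\to\psi$, and hence $\psi$, has a derivation from the sentences $(Sk_i)$ of size polynomial in $k$. We apply the Classical Elimination Theorem and supply the derivations of the sentences $(Ex_i)$. ⊣

## 3 Elimination in intuitionistic logic

Section 2.5 used excluded middle to code bits by individuals. The proofs up to the Bit Lemma used only intuitionistic logic and the decidability of bits, apart from the propositional axioms of the given derivation. So in **IL** we need only remove the bits in another way.

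*Proof of the Intuitionistic Elimination Theorem.* Let $M=2^{O(s^2\log s)}$ be the size of the derivation in $\mathbf{IL}^b$ given by the Bit Lemma. Replace each line by all its instances with $0$ and $1$ put for the free bit variables. In these instances expand $\forall eA$ into $A^e_0\wedge A^e_1$, and $\exists eA$ into $A^e_0\vee A^e_1$. Then replace $\mathrm{on}(1)$ by $\top$ and $\mathrm{on}(0)$ by $\bot$. Each line gives at most $2^M$ formulae, each of size $2^{O(M)}$.

The propositional axioms, and the quantifier axioms and rules for individuals, are preserved. So is modus ponens, if we put $0$ for the bit variables that are free only in the premises. The quantifier axioms for bits become conjunction eliminations and disjunction introductions. The quantifier rules for bits become conjunction introductions and disjunction eliminations, applied to two instances of the premise. The axioms about $\mathrm{on}$ become theorems of intuitionistic propositional logic.

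The sentences $(Ex_i)$ and $\psi$ are unchanged. So we obtain a derivation in **IL** of size $2^{O(M)}$. ⊣

## 4 Concluding remarks

The absence of equality is used at one definite point. In a graph, tied terms have indiscernible labels, but terms with indiscernible labels need not be tied. So the translation does not validate the axiom $z=z'\to f(z)=f(z')$ for a Skolem symbol $f$. Our answer to Pudlák's question concerns only derivations that do without this axiom.

We required the formulae $\varphi_i$ to be old. If Skolem symbols are introduced in several rounds, with the formulae of each round containing the symbols of earlier rounds in an arbitrary way, then the theorem can be applied to one round at a time, starting with the last. In classical logic each round costs one exponential. Section 2.6 shows that ordinary Skolemization needs a single round, however many quantifiers the sentence has.

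We have proved upper bounds only, and have not tried to optimize the exponent $s^2\log s$. The second exponential in the intuitionistic bound comes entirely from the expansion of bits, and we do not know whether it can be avoided.

## References

[A54] W. Ackermann, *Solvable Cases of the Decision Problem*, North-Holland, Amsterdam, 1954.

[A03] J. Avigad, Eliminating definitions and Skolem functions in first-order logic, *ACM Transactions on Computational Logic* 4 (2003), 402–415.

[BHW12] M. Baaz, S. Hetzl and D. Weller, On the complexity of proof deskolemization, *The Journal of Symbolic Logic* 77 (2012), 669–686.

[CK93] P. Clote and J. Krajíček, Open problems, in *Arithmetic, Proof Theory, and Computational Complexity*, Oxford University Press, 1993.

[DP09] K. Došen and Z. Petrić, Coherence in linear predicate logic, *Annals of Pure and Applied Logic* 158 (2009), 125–153.

[DW23] G. Dowek and B. Werner, A constructive proof of Skolem theorem for constructive logic, arXiv:2305.10016.

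[K19] J. Komara, Efficient elimination of Skolem functions in LK$^{\mathrm h}$, arXiv:1909.01697.

[L69] F. W. Lawvere, Adjointness in foundations, *Dialectica* 23 (1969), 281–296.

[O82] V. P. Orevkov, Lower bounds for increasing complexity of derivations after cut elimination, *Journal of Soviet Mathematics* 20 (1982), 2337–2350.

[P98] P. Pudlák, The lengths of proofs, in *Handbook of Proof Theory* (S. R. Buss, editor), Elsevier, Amsterdam, 1998, 547–637.

[S79] R. Statman, Lower bounds on Herbrand's theorem, *Proceedings of the American Mathematical Society* 75 (1979), 104–107.

[W75] P. M. Winkler, Model-completeness and Skolem expansions, in *Model Theory and Algebra*, Lecture Notes in Mathematics 498, Springer, Berlin, 1975, 408–463.
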